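\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{Busy Beavers and the Power\\ of One More Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The busy beaver functions $S(n,m)$ and $\Sigma(n,m)$ give the largest number of steps and of non-blank symbols that a halting Turing machine with $n$ states and $m$ symbols can achieve. J.~Harland conjectured that one more symbol always allows both scores to be raised, and H.~Petersen proved this when $n$ is large in terms of $m$. We remove the dependence on $m$ and show that the increase is enormous: there is a constant $n_0$ such that $\Sigma(n,m+1)>2^{S(n,m)}$ for all $n\geq n_0$ and all $m\geq 2$. Up to finitely many exceptions, the exponential can be replaced by any computable function. In the same range, computing $S(n,m+1)$ from $S(n,m)$ takes $\Theta(n\log nm)$ bits of advice. The cases $n<n_0$ remain open.
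\end{abstract}

\section{Introduction and Main Results}
\IEEEPARstart{H}{ow} much is one more tape symbol worth? Consider all Turing machines with $n$ states and $m$ symbols that halt when started on a blank tape. Let $S(n,m)$ be their largest running time, and $\Sigma(n,m)$ the largest number of non-blank symbols that they leave behind. These functions were introduced by T.~Rad\'o~\cite{Rado} for $m=2$; see~\cite{Michel} for their history.

It is easy to see that both functions are strictly increasing in $n$, because a new state can take over where the old machine halts. No such argument is known for a new symbol. The head must leave its cell at every step, and on the neighboring cells it is governed by the old transitions.

Harland~\cite[Conj.~28]{Harland} conjectured that, for $n,m\geq 2$, every halting machine is beaten in both scores by a machine with one more symbol, the same number of states, and the same number $h$ of halting transitions. The closest work to ours is that of Petersen~\cite{Petersen}. He proved the conjecture for $n\geq N_{m,h}$, where his proof needs $N_{m,h}$ to be at least exponential in $m$. He also showed $S(n,3)>S(n,2)$ and $S(n,3m)>S(n,m)$. These results do not give a single $n$ for which $S(n,\cdot)$ or $\Sigma(n,\cdot)$ is strictly increasing.

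One expects much more than monotonicity. For states, S.~Aaronson~\cite[Conj.~13]{Aaronson} conjectured that $S(n+1,2)>2^{S(n,2)}$ for large $n$. Following G.~Chaitin~\cite{Chaitin87}, he also asked how much advice is needed to compute one busy beaver number from the previous one. We answer the corresponding questions for symbols, for every number of states above an absolute constant.

Our machines retrieve data from their own transition tables. This idea, called {\em introspection}, appears in~\cite{Chaitin66,BenAmramPetersen,YedidiaAaronson} and is also the basis of~\cite{Petersen}. The encodings used there waste at least a constant number of bits per transition. We cannot afford this, since there are $nm$ transitions and a new symbol contributes only about $n\log nm$ bits.

The results and the plan of the paper are as follows.
\begin{itemize}
\item Section~\ref{SecPrelim} fixes notation. In Section~\ref{SecCapacity}, we define the {\em capacity} of machines of a given size, and we show that it bounds the Kolmogorov complexity of $S(n,m)$.
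\item Theorem~\ref{TheCapacity} says that one more symbol suffices to exceed this capacity by $\frac n2\log nm$ bits. To prove it, we construct a large family of machines in Section~\ref{SecFamily}. We show in Section~\ref{SecSelfTest} that each of them can recognize itself in a list of the whole family.
\item Section~\ref{SecGaps} contains the main result, Theorem~\ref{TheGap}:
\[
 \Sigma(n,m+1)>2^{S(n,m)}\qquad(n\geq n_0,\ m\geq 2).
\]
It yields Harland's conjecture for all $n\geq n_0$, all $m\geq2$ and all $h\leq n/100$. Theorem~\ref{TheAdvice} determines the amount of advice up to a constant factor.
\item The Appendix proves the facts about random transition tables that the construction needs.
\end{itemize}

\section{Preliminaries and Notation}
\label{SecPrelim}
Our machines have one two-way infinite tape. Each step writes a symbol and moves the head by one cell, so that $\Sigma\leq S$. The halting state is not counted. We put $Q:=\{0,\ldots,n-1\}$, and $\bar d$ denotes the direction opposite to $d\in\{L,R\}$. Logarithms are binary, and $\log nm$ means $\log(nm)$. Constants in $\cO(\cdot)$ are absolute. So is $n_0$, which we enlarge finitely many times.

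A {\em table} over an alphabet $\Gamma$ assigns to each {\em slot} $(q,a)\in Q\times\Gamma$ an {\em entry} $(b,d,r)\in\Gamma\times\{L,R\}\times Q$. We write $(q,a)\mapsto(b,d,r)$, and we call $a\cdot q:=b$ the {\em successor} and $(d,r)$ the {\em output}. A machine is a table with a start state, a blank symbol, and some slots declared to be halting.

We will look at a table from the point of view of a single cell. Suppose that the cell holds $a$, and that the head visits it in the states $w_1,\ldots,w_j$. Afterwards it holds a symbol $a\cdot w$, where $w=w_1\ldots w_j$. The sequence of the $j$ outputs is the {\em response} of $a$ to $w$. The map from words to responses is the {\em behavior} of $a$. Thus {\bf a cell is a finite automaton whose inputs are the states of the head}.

A table is {\em minimal} if different symbols have different behaviors. A table with a distinguished symbol $\rho$, the {\em root}, is {\em accessible} if every symbol has the form $\rho\cdot w$. An {\em isomorphism} is a renaming of the symbols that respects the root; it does not rename states. We use two classical facts~\cite{Moore}. Accessible minimal tables whose roots have the same behavior are isomorphic. Two symbols, taken from tables with $M$ symbols each, have the same behavior if they respond equally to all words of length $2M$.

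Finally, $C(\cdot)$ and $C(\cdot|\cdot)$ denote plain Kolmogorov complexity with respect to a fixed universal computer $V$ whose outputs are natural numbers~\cite{LiVitanyi}. We put
\[
 B(b):=\max\{N\ |\ C(N)\leq b\}.
\]

\section{The Capacity of Turing Machines}
\label{SecCapacity}
How much information can a machine of a given size hold? The names of its states and symbols do not matter, and neither do symbols that cannot arise from the blank. This leads to the following definition.

\begin{definition}[Capacity]
Let $\alpha(n,m)$ be the number of isomorphism classes of accessible tables with $n$ states and $m$ symbols. The {\em capacity} is
\[
 \Lambda(n,m):=\log\frac{\alpha(n,m)}{(n-1)!}.
\]
\end{definition}

Let $\pi(n,m)$ be the probability that a uniformly random table with a fixed root is accessible. Accessible tables have no nontrivial automorphisms, and so
\begin{equation}
 \alpha(n,m)\,(m-1)!=\pi(n,m)\,(2nm)^{nm}.
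 \label{EqAlpha}
\end{equation}

\begin{lemma}[Growth of the Capacity]
\label{LemGrowth}
For all $n,m\geq 1$,
\begin{gather}
 0\leq\Lambda(n,m+1)-\Lambda(n,m)\leq n\log(2\eu n(m+1)),\label{EqSymbol}\\
 \Lambda(n+1,m)-\Lambda(n,m)\geq m\log(2nm)-\log n.\label{EqState}
\end{gather}
In particular, $\Lambda$ is nondecreasing in both arguments.
\end{lemma}
\begin{IEEEproof}
Add a new root, all of whose slots have the old root as successor. This is injective on isomorphism classes and gives the first inequality.

Next, consider tables on $m+1$ symbols in which the first $m$ symbols can be reached from the root without passing through the last one. Every accessible class contains at least $(m-1)!$ such tables, since a leaf of a spanning tree can be named last. A random table has this property with probability at most $\pi(n,m)$. Indeed, delete the last symbol and replace each of its occurrences as a successor by an independent uniform symbol. The result is a uniform table on $m$ symbols, and it is accessible if the property holds. Hence
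\[
 \alpha(n,m+1)(m-1)!\leq\pi(n,m)(2n(m+1))^{n(m+1)}.
\]
Dividing by (\ref{EqAlpha}) completes the proof of (\ref{EqSymbol}).

Finally, adding a state with $m$ arbitrary entries preserves accessibility. Thus $\alpha(n+1,m)\geq(2nm)^m\alpha(n,m)$, which is (\ref{EqState}).
\end{IEEEproof}

\begin{lemma}[Complexity of Busy Beaver Numbers]
\label{LemUpper}
For all $n,m\geq 2$,
\[
 C(S(n,m))\leq\Lambda(n,m)+\cO(\log nm).
\]
\end{lemma}
\begin{IEEEproof}
Run an accessible table with one marked slot from state $0$, using the root as the blank. Its {\em time} is the number of the first step that uses the marked slot, if there is one. Isomorphic marked tables have the same time.

Take a machine that halts after $S(n,m)$ steps. Keep only the $n'$ states and $m'$ symbols that occur before the halting step is executed, and call the start state $0$. Mark the halting slot that is used. Fill it, and all unused slots, with arbitrary entries. This gives an accessible marked table with time $S(n,m)$.

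The $(n'-1)!$ renamings of the nonzero states have the same time. They are pairwise non-isomorphic, because they run through different sequences of states. There are $n'm'\alpha(n',m')$ classes of marked tables. So at most $n'm'2^{\Lambda(n',m')}$ numbers are the time of $(n'-1)!$ or more classes. These numbers can be enumerated, given $n'$ and $m'$. Describe $S(n,m)$ by $n'$, $m'$ and its index in this enumeration, and use the monotonicity of $\Lambda$.
\end{IEEEproof}

Most of our work goes into the following converse.

\begin{theorem}[Exceeding the Capacity]
\label{TheCapacity}
Let $n\geq n_0$, $m\geq2$ and $1\leq h\leq n/100$. Some machine with $n$ states, $m+1$ symbols and exactly $h$ halting slots halts with at least
\[
 B\left(\Lambda(n,m)+\tfrac n2\log nm\right)
\]
non-blank symbols on its tape.
\end{theorem}

For bounded alphabets, ordinary introspection is enough. The next proof is essentially that of~\cite[Thm.~1]{Petersen}.

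\begin{lemma}[Bounded Alphabets]
\label{LemSmall}
For each fixed $m\geq2$, the conclusion of Theorem~\ref{TheCapacity} holds for all sufficiently large $n$.
\end{lemma}
\begin{IEEEproof}
Use the symbols $0,\ldots,m$ with blank $0$, and put $n':=n-\lceil n/(50m)\rceil$. For $1\leq i\leq n'$ and $a\neq0$, set
\[
 (i,0)\mapsto(1,R,i-1),\qquad(i,a)\mapsto(1,R,\varphi(i,a)),
\]
where $\varphi(i,a)\in\{1,\ldots,n'\}$ is arbitrary. The other states, including $0$, are available for a controller. It has $n$ and $m$ built in and needs $\cO(\log nm)$ states, so at least $n/100$ slots remain unused.

To read $\varphi(i,a)$, the controller writes $2\,0^{n'-i}a$ at the right end of the used tape. It then enters the cell after the $2$ in state $n'$. Control returns to state $0$ after a block of $n'-i+1+\varphi(i,a)$ ones has been written, and the controller measures this block.

There are $(n')^{mn'}$ functions $\varphi$. They can encode all programs for $V$ of length up to $mn'\log n'-1=(m-0.02-o(1))n\log n$. On the other hand, $\Lambda(n,m)\leq(m-1+o(1))n\log n$ by (\ref{EqAlpha}). So $\varphi$ can encode a program for the required number. The controller runs it, prints the result in unary and halts. Finally, $h-1$ unused slots are declared halting.
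\end{IEEEproof}

\section{A Large Family of Machines}
\label{SecFamily}
For large alphabets, the machine has to examine a table that is almost arbitrary. The plan is to put a symbol into a test cell, send the head there, and observe how it comes out. Since it may leave to either side in any state, we surround the cell by {\em fences} that catch it.

The two fence symbols have $2n$ slots, and about $2n$ further slots are needed to produce all inputs from both sides. But the new symbol pays for only $n$ slots. Most slots of this apparatus must therefore carry information as well. To arrange this, we need some structure in the table under examination.

\subsection{Good Tables}
Put $k:=2\lfloor n/40\rfloor$, so that $n/25\leq k\leq n/20$ for $n\geq n_0$. The states $0,\ldots,k-1$ are {\em low}, and the others are {\em high}. Inside $\{2,\ldots,k-1\}$, fix six distinct states $p_L,p_R,q_L,q_R,t_L,t_R$ and three disjoint sets $I,J_L,J_R$, each consisting of at least $k/4$ further states. An output is {\em $d$-tame} if it equals $(d,r)$ with $r$ low. A response is $d$-tame if all its outputs are.

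\begin{definition}[Good Table]
Let $D$ be an accessible table with $M$ symbols, and let $\ell$ be the least integer with $(k/2)^\ell\geq2M$. We call $D$ {\em good} if it is minimal and the following holds for both $d$.
\begin{enumerate}
\item[G1.] There is a set $W_d$ of at least $M/3$ symbols such that, for all $a,b\in W_d$, some word over $I$ leads from $a$ to $b$ with a $d$-tame response.
\item[G2.] The symbols $a\in W_d$ with $a\cdot q_d^\ell\in W_d$ give at least $M^{0.9}$ different $d$-tame responses to $q_d^\ell$.
\item[G3.] Some symbol $z_*$ responds to $q_R^\ell$ with
\[
 (R,2c_1),\ldots,(R,2c_{\ell-1}),(R,2c_\ell+1),
\]
where $c_1\ldots c_\ell$ is $M$ written in base $k/2$.
\item[G4.] No symbol responds to $p_d^M$ with $(d,0)^M$.
\item[G5.] For every symbol, the response to some word over $I$ contains a move to the right.
\end{enumerate}
\end{definition}

\begin{lemma}[Many Tables are Good]
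\label{LemGood}
There is an absolute constant $M_0\geq1200$ such that, for $n\geq n_0$ and $M\geq M_0$, at least a fraction $(nM)^{-3}$ of the accessible tables is good.
\end{lemma}

The proof is in the Appendix. By Lemma~\ref{LemSmall}, we may assume for the rest of the proof of Theorem~\ref{TheCapacity} that $M:=m-8\geq M_0$.

From each good isomorphism class, take one table $D$ over a fixed alphabet $\Delta$ of size $M$. Fix $W_L,W_R,z_*$ and symbols $z_d\in W_d$. All these choices are made by a computable rule.

A {\em $d$-loop} is a pair $(v,u)$ of words over $I$, both shorter than $M$, such that $vq_d^\ell u$ leads from $z_d$ back to $z_d$ with a $d$-tame response. Its {\em name} is the part of the response that belongs to $q_d^\ell$. For each name $y$ that occurs, let $(v_y,u_y)$ be the lexicographically first $d$-loop with that name. The map $y\mapsto u_y$ is the {\em $d$-dictionary}. Let $G_d$ be the set of the symbols $z_d\cdot v_y$. Different names give different symbols, so G1 and G2 imply $\#G_d\geq M^{0.9}$.

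The point of this definition is that an unknown member of $G_d$ can be identified, and then steered to $z_d$, while the head stays on side $d$ of its cell.

\subsection{The Construction}
We add nine symbols to $\Delta$, which makes $m+1$ in total:
\[
 \square,\ x,\ o,\ T_L,\ T_R,\ F_L,\ F_R,\ E_L,\ E_R.
\]
The blank is $\square$.

\begin{definition}[The Family $\cF$]
A member of $\cF$ consists of one of the tables $D$ and the choices below, made for both $d$.
\begin{enumerate}
\item {\em Fences.} Put $s^L_i:=i$. Choose an ordering $s^R_0,\ldots,s^R_{n-1}$ of $Q$ with $s^R_i=i$ for $i<k$, and choose $g^d_i\in G_d$ for $i\geq k$. Set
\begin{align*}
 (s^d_i,F_d)&\mapsto(g^d_i,d,s^d_{i-1})&&(i\geq k),\\
 (i,F_d)&\mapsto(x,d,i-1)&&(0<i<k),\\
 (0,F_d)&\mapsto(o,d,0).
\end{align*}
\item {\em Tracks.} Set $(r,T_d)\mapsto(F_d,\bar d,r-1)$ for $1\leq r\leq k$.
\item {\em Resets.} Set $(p_d,x)\mapsto(x,d,0)$ and $(t_d,x)\mapsto(z_d,d,0)$. Move the old entry of $(t_d,z_d)$ to the slot $(0,E_d)$, and set $(t_d,z_d)\mapsto(x,d,0)$.
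\item {\em Feeders.} For each high state $q$, choose a slot in $J_d\times W_d$, using different slots for different $q$. Move its old entry to $(q,E_d)$, and replace it by $(F_d,\bar d,q)$. This slot is the {\em $d$-feeder} for $q$.
\item {\em Control slots.} Reserve $(0,T_d)$ and all slots $(r,a)$ where $r$ is one of the $\lfloor n/100\rfloor$ largest states and $a\in\{\square,x,o,T_L,T_R\}$. They are filled in Section~\ref{SecSelfTest}.
\item {\em Free slots.} For every other slot of the nine symbols, choose an arbitrary entry with successor in $\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}[Size of the Family]
\label{LemSize}
\[
 \log\#\cF\geq\Lambda(n,m)+\tfrac n2\log nm+1.
\]
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{LemGood} and eight applications of (\ref{EqSymbol}), the logarithm of the number of tables $D$ is at least
\[
 \Lambda(n,m)+n\log n-(8n+3)\log nm-\cO(n).
\]
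There are $5n-8-5\lfloor n/100\rfloor$ free slots with $2nM$ choices each. There are $2(n-k)$ feeders with at least $nM/300-n\geq nM/400$ choices each. Together they contribute at least $(6.85n-8)\log nm-\cO(n)$. The symbols $g^d_i$ contribute at least $1.71n\log m-\cO(n)$, and the ordering contributes $\log(n-k)!\geq0.95n\log n-\cO(n)$. The sum is at least
\[
 \Lambda(n,m)+0.8n\log n+0.56n\log m-\cO(n+\log nm).
\]
For $n\geq n_0$ this implies the claim, uniformly in $m$.
\end{IEEEproof}

\subsection{Telling the Members Apart}
We first show how an outside observer who knows $n$ and $M$ can identify a member of $\cF$. The observer obeys certain restrictions, so that the machine can later imitate the procedure.

The nine new symbols, the root of $D$ and $z_*$ are called {\em writable}. An {\em experiment} $(a,w)$ applies a nonempty word $w$ to a writable symbol $a$. Its {\em result} is $(d,i)$ if the last output is $(d,s^d_i)$. We regard the first letter of $w$ as sent from the left, and every later letter as sent from the side of the preceding output.

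A {\em $d$-key} for a high state $q$ is a word $t_dvj$, with $v$ over $I$, such that the response of $x$ to $t_dv$ is $d$-tame and $(j,x\cdot t_dv)$ is the $d$-feeder for $q$. Put $\Delta^+:=\Delta\cup\{x,F_L,F_R\}$. In a sequence of experiments, $(a,w)$ is {\em prepared} if
\begin{itemize}
\item the experiments on $a$ for all nonempty proper prefixes of $w$ have been made before;
\item whenever one of these ended with an output $(d,r)$ with $r$ high, the $d$-dictionary is known from earlier results;
\item every high letter of $w$ that is sent from side $d$ is specified by a $d$-key found earlier;
\item no control slot is used, and $a\cdot w\in\Delta^+$.
\end{itemize}

\begin{lemma}[Interrogation]
\label{LemInterrogation}
There is a deterministic algorithm that, given $n$ and $M$, identifies an unknown member of $\cF$ by finitely many prepared experiments.
\end{lemma}
\begin{IEEEproof}
Prefixes are always tried first. Note that the slots of $D$ with inputs in $I\cup\{p_L,p_R,q_L,q_R\}$ have not been changed.

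{\em Step 1: the dictionaries.} For both $d$, and all words $v,u$ over $I$ shorter than $M$, apply to $x$ the successive prefixes of
\begin{equation}
 t_d\,v\,q_d^\ell\,u\,t_d\,p_d^M.
 \label{EqLoopWord}
\end{equation}
Stop at the first output that is not $d$-tame. The second $t_d$ leads to $x$ if it is applied to $z_d$, and to a symbol of $\Delta$ otherwise. By G4, therefore, $(v,u)$ is a $d$-loop exactly if the whole response is $d$-tame and ends with $(d,0)^M$. This determines both dictionaries.

{\em Step 2: keys and ordering.} Let $b\in\Delta^+$. If $b\notin\Delta$, then $b\cdot p_L=x$. Together with G4, this shows that $b\notin\Delta$ exactly if its response to $p_L^{M+1}$ ends with $(L,0)^M$. In that case the first output distinguishes $x$, $F_L$ and $F_R$, because $p_L\geq2$. We call this the {\em membership test}.

Apply the test to $x\cdot t_dvj$ for all $v$ over $I$ shorter than $M$ and all $j\in J_d$. By G1, this finds a key for every feeder. The result of an $R$-key for $q$ is $(L,q)$, which reveals $q$. The result of an $L$-key for $q$ reveals the position of $q$ in the ordering $s^R$. Sending the state of this key to the symbol $F_L$ gives the result $(L,q-1)$, which reveals $q$ itself. Now the ordering is known, and every state can be sent from both sides.

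{\em Step 3: the table.} An {\em address} of $b\in\Delta$ is a pair $(a,w)$ with $a$ writable and $a\cdot w=b$ that uses no control slot; here $w$ may be empty. Given an address of $b$ and a state $r$, make the experiment $(a,wr)$ and apply the membership test to $a\cdot wr$.

If $a\cdot wr\in\Delta$, the slot $(r,b)$ is unchanged, and we have its output and an address of its successor. Otherwise the slot is a reset or a feeder. Its new entry then tells us the slot $(q,E_d)$ to which the old entry was moved. The experiment $(E_d,q)$ gives the old output and is an address of the old successor.

Repeating this, we obtain the response in $D$ of any addressed symbol to any word. For the root, this determines $D$, by the two facts in Section~\ref{SecPrelim}. By minimality, we can then identify every addressed symbol. This locates the feeders. One-letter experiments on the high fence slots and the free slots give their outputs and addresses of their successors. So all choices are determined.
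\end{IEEEproof}

Order the possible results so that {\bf every result $(L,i)$ comes before every result $(R,j)$}. Then order $\cF$ lexicographically by the sequences of results of the interrogation. This is a linear order, and the ordered list is computable from $n$ and $M$. It does not depend on the contents of the control slots.

\section{Machines that Recognize Themselves}
\label{SecSelfTest}
We now write a {\em controller} into the control slots. It works in {\em stations}. A station is an interval of the tape that contains only $\square,x,o,T_L,T_R$. Inside it, the controller can move freely, mark the boundaries and do ordinary computations. Several stations may exist at once, each with its own data.

\subsection{Basic Operations}
In the first four operations, a station is adjacent to a cell $c$ and lies on its side $d$.

{\em 1) Sending a low state $q$.} In order of increasing distance from $c$, the station writes $k-q$ symbols $T_d$, one $x$, $n$ symbols $o$, and one more $T_d$, the {\em gate}. The controller runs from the gate towards $c$. It turns the symbols $o$ and $x$ into $F_d$ and leaves the $x$ in state $k$. The track slots turn the remaining cells into $F_d$ and deliver the head to $c$ in state $q$. Now $c$ is flanked by a fence of known length greater than $n$, followed by the gate. We say that the station is {\em armed}.

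{\em 2) Receiving.} Suppose that the head leaves $c$ towards an armed station in state $s^d_i$. It crosses the fence and reaches the gate in state $0$, where the controller takes over. If $i\geq k$, the $i-k+1$ cells nearest to $c$ now hold symbols from $G_d$, which we call {\em debris}. The next $\min\{i,k-1\}$ cells hold $x$, and the rest hold $o$. The controller counts the symbols $o$ from the outside, stopping at the first $x$ or when it has counted the whole fence. So it learns $i$ and recovers all cells except the debris. It touches neither the debris nor $c$.

{\em 3) Cleaning.} A station that knows the $d$-dictionary can remove its debris, beginning with the outermost cell. It sends $q_d^\ell$ to that cell, receives a name $y$, and sends $u_yt_d$. All outputs are $d$-tame, so no new debris arises. The cell ends up holding $x$ and rejoins the station.

{\em 4) Sending a high state.} The station writes $x$ into the cell next to $c$ and sends the letters of a $d$-key to that cell. The last letter turns it into $F_d$ and moves the head to $c$ in the desired state. The station is armed again.

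{\em 5) Opening a site.} A station, the {\em parent}, gives up some cells at its left end. There it sets up a new station, the {\em child}, with a test cell $c$ on the child's right. Running leftwards from a gate $T_R$, it writes $n+1$ symbols $F_R$ next to $c$, puts a writable symbol into $c$, and passes control to the child. The parent is now armed. Since sending arms the sender, both stations are armed whenever a state is sent to $c$. When the parent is done with the site, it abandons the child, the test cell and its own debris for good.

{\em 6) Signaling.} If a child has no debris and knows that its test cell holds $x$, it can step onto that cell and leave it to the right in state $1$ or $2$, as it chooses.

{\em 7) Escaping.} A child that knows the $L$-dictionary can return the head to its parent whenever its test cell holds a symbol of $\Delta^+$. It sends the letters of a fixed word $\omega$ over $I$, cleaning before each, until the head leaves to the right. Any two letters of $I$ lead from $\Delta^+$ into $\Delta$. The rest of $\omega$ is chosen to provoke a move to the right from every symbol of every table $D$. To construct it, go through the finitely many pairs of a table and a symbol, and each time append a word given by G5 for the symbol reached so far.

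A child has only finitely many cells, so we must check that they suffice. A {\em job} is a finite decision tree whose nodes are the operations above or the instruction to halt, and which branches on the values received. A node that opens a site contains the job of the child. Stations execute jobs by interpreting their descriptions. By induction on the nesting, the number of cells needed, including those given to children, is bounded by a computable function of the job.

The procedures in the next two lemmas have computably bounded recursion depth and computably many operations per call. They can therefore be unfolded into jobs in advance, with branches that cannot occur cut off arbitrarily. We always give a station as many cells as its job requires.

\subsection{Finding the Dictionary}
There is an apparent circle. The $L$-dictionary has to be found by experiments. But an experiment can leave the head in the child, behind debris, and the child needs the dictionary to get out. We break the circle by letting the trapped child finish the search itself.

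\begin{lemma}[Finding the Dictionary]
\label{LemDictionary}
A station that knows $n$ and $M$ can determine the $L$-dictionary and hold the head at the end.
\end{lemma}
\begin{IEEEproof}
List the finitely many questions ``Is $(v,u)$ an $L$-loop with name $y$?'' We show by downward induction on $j$ that a station which knows the answers before question $j$ can find all answers. If no question is left, there is nothing to do.

Otherwise the station opens two sites in turn, one for each $\sigma\in\{1,2\}$, with $x$ in the test cell. The child sends the word (\ref{EqLoopWord}) for question $j$, with $d=L$. It checks each output against the name $y$ and the criterion in Step 1 of Lemma~\ref{LemInterrogation}. There are three cases.
\begin{itemize}
\item All outputs are as required. The answer is yes, and the cell holds $x$. The child signals $\sigma$.
\item The head leaves the cell to the right. The answer is no.
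\item The child receives an output that is not as required. The answer is no, and the child knows it. By induction, the child finds all answers, using sites of its own. It then knows the dictionary and escapes.
\end{itemize}
In every case the parent gets the head back. The state it receives is $\sigma$ in the first case, and it does not depend on $\sigma$ in the other two. So the answer is yes exactly if the two sites return different states. The parent continues with question $j+1$.
\end{IEEEproof}

\subsection{Testing a Hypothesis}
A second difficulty remains. A parent cannot tell a genuine output to the right from the escape of its child. Also, a child cannot in general signal through an unknown symbol. We therefore do not ask the machine to learn its table. It only tests hypotheses about it, in the order fixed above, and halts at the correct one.

\begin{lemma}[Self-Recognition]
\label{LemRecognition}
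Suppose that the machine is the member $\mu\in\cF$. A station that knows $n$, $M$ and the $L$-dictionary, and is given some $\nu\leq\mu$, can run a test that halts the machine if $\nu=\mu$ and returns to the station if $\nu<\mu$.
\end{lemma}
\begin{IEEEproof}
Compute the experiments in the interrogation of $\nu$, and call their results the {\em predictions}. We define a procedure $\mathrm{Check}(j)$, which will only be called when the first $j-1$ predictions are correct for $\mu$. The test is $\mathrm{Check}(1)$.

If no experiment is left, $\mathrm{Check}(j)$ halts the machine. In that case $\nu=\mu$ by Lemma~\ref{LemInterrogation}.

Otherwise the $j$-th experiment $(a,w)$ for $\nu$ is also the $j$-th experiment for $\mu$, and so it is prepared. The station opens a site with $a$ in the test cell. Parent and child both know the true results for the proper prefixes of $w$, together with the necessary keys and dictionaries. So each knows how often it will receive the head during these prefixes, and what it must clean and send each time. The next arrival after these is handled as follows.
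\begin{itemize}
\item If the child receives $s^L_i$ and the prediction is $(L,i)$, it calls $\mathrm{Check}(j+1)$. If that call returns, or if the prediction is different, it escapes. This is possible because $a\cdot w\in\Delta^+$.
\item If the parent receives $s^R_i$ and the prediction is $(R,i)$, it calls $\mathrm{Check}(j+1)$. If that call returns, or if the prediction is different, $\mathrm{Check}(j)$ returns.
\end{itemize}
We must show that $\mathrm{Check}(j+1)$ is called only if the $j$-th prediction is correct. For the child this is clear. The parent could be misled only by an escape, that is, if the true result is $(L,i')$ while the prediction is $(R,i)$. As all earlier results agree, this would mean $\mu<\nu$, which is excluded.

If $\nu=\mu$, all predictions are confirmed and the innermost call halts. If $\nu<\mu$, the recursion stops at the first wrong prediction, and all calls return one after the other.
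\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{TheCapacity}]
The controller starts with one station that is unbounded to the right. This station obtains cells for its sites by shifting its data to the right.

First, the controller writes down $n$. It puts $z_*$ into a cell on its left and sends $q_R$ to it until an odd state comes back. By G3, it now knows $M$, and it abandons the cell. It finds the $L$-dictionary by Lemma~\ref{LemDictionary}. Then it computes the ordered list $\nu_1<\nu_2<\ldots$ of $\cF$ and the number $b:=\lfloor\log\#\cF\rfloor-1$.

Now it runs $V$ in parallel on all programs of length at most $b$. There are fewer than $\#\cF$ of them. When a program halts for the $j$-th time, say with output $N$, the controller writes $N$ non-blank symbols at its left end and abandons those cells. It then runs the test of Lemma~\ref{LemRecognition} on $\nu_j$. If the test returns, it resumes the simulation.

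Writing $n$ takes $\cO(\log n)$ states. The rest of the controller is one fixed program, except that the entries which write $z_*$ and the root depend on $D$. So the controller fits into the control slots, with a single halting slot and at least $n/100$ slots to spare. The spare slots are never used. We declare $h-1$ of them halting and fill the others arbitrarily.

Let $J$ be the number of halting programs of length at most $b$, and take $\mu:=\nu_J$. The first $J-1$ tests return, and the $J$-th test halts. By then every halting program has been seen, so at least $B(b)$ non-blank symbols are on the tape. Lemma~\ref{LemSize} completes the proof.
\end{IEEEproof}

\section{Gaps Between Busy Beaver Numbers}
\label{SecGaps}
We can now compare the two bounds of Section~\ref{SecCapacity}.

\begin{theorem}[One More Symbol Suffices]
\label{TheGap}
There is a constant $n_0$ with the following properties.
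\begin{enumerate}
\item[(a)] For all $n\geq n_0$ and $m\geq2$,
\[
 \Sigma(n,m+1)>2^{S(n,m)}.
\]
For every $1\leq h\leq n/100$, this is witnessed by a machine with exactly $h$ halting transitions.
\item[(b)] For every computable $f:\mathbb N\to\mathbb N$, we have $\Sigma(n,m+1)>f(S(n,m))$ for all but finitely many pairs with $n\geq n_0$ and $m\geq2$.
\item[(c)] For every such $f$, we have $\Sigma(n+1,m)>f(S(n,m))$ for all but finitely many pairs with $m\geq n\geq n_0$.
\end{enumerate}
\end{theorem}
{\bf Remark.} The machine in (a) beats every halting machine with $n$ states and $m$ symbols in both scores. This is Harland's conjecture for the stated range of $n$ and $h$. In particular, $S(n,\cdot)$ and $\Sigma(n,\cdot)$ are strictly increasing for every $n\geq n_0$. Note also that $n_0$ does not depend on $f$.

\begin{IEEEproof}
By Lemma~\ref{LemUpper},
\[
 C\bigl(f(S(n,m))+1\bigr)\leq\Lambda(n,m)+c\log nm+c_f,
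\]
where $c$ is absolute and $c_f$ depends only on $f$. So the machine of Theorem~\ref{TheCapacity} prints more than $f(S(n,m))$ symbols as soon as $(n/2-c)\log nm\geq c_f$. With $n_0>2c$, this gives (b). For the single function $f(N)=2^N$, we can enlarge $n_0$ so that there are no exceptions. This gives (a).

For $m\geq n$, inequalities (\ref{EqSymbol}) and (\ref{EqState}) yield
\[
 \Lambda(n+1,m-1)\geq\Lambda(n,m)-\cO(n+\log nm).
\]
Applying Theorem~\ref{TheCapacity} to $(n+1,m-1)$, we get $\Sigma(n+1,m)\geq B(\Lambda(n,m)+\frac n3\log nm)$ for $n\geq n_0$. Now (c) follows in the same way as (b).
\end{IEEEproof}

The same bounds tell us how much new information the next busy beaver number contains. The upper bound below uses the standard device of rounding the number of halting programs, cf.~\cite{GacsTrompVitanyi,Aaronson}.

\begin{theorem}[Advice for the Next Alphabet]
\label{TheAdvice}
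Uniformly for $n\geq n_0$ and $m\geq2$,
\[
 C\bigl(S(n,m+1)\,\big|\,S(n,m)\bigr)=\Theta(n\log nm).
\]
\end{theorem}
\begin{IEEEproof}
Write $S:=S(n,m)$, $S':=S(n,m+1)$ and $\lambda:=\log nm$. By Theorem~\ref{TheCapacity}, $C(S'+1)>\Lambda(n,m)+n\lambda/2$. By Lemma~\ref{LemUpper} and $\Lambda(n,m)\leq nm\log(2nm)$,
\[
 C(S'+1)\leq\Lambda(n,m)+C(S'|S)+\cO(\lambda).
\]
This proves the lower bound.

For $m=2$, the upper bound follows from $C(S')=\cO(n\lambda)$. Let $m\geq3$, and put $b':=\lfloor\Lambda(n,m-1)\rfloor$. Theorem~\ref{TheCapacity} gives $B(b')\leq S$. By Lemmas~\ref{LemGrowth} and~\ref{LemUpper}, there is an integer $b\geq\max\{b',C(S')\}$ with $b-b'=\cO(n\lambda)$. Put $s:=b-b'+\lceil c'\lambda\rceil$ for a large constant $c'$. If $s>b$, then $C(S')<s$ and we are done.

Otherwise, round the number of halting programs of length at most $b$ down to a multiple of $2^s$. The time by which that many of them have halted has complexity at most $b-s+\cO(\lambda)\leq b'$. Hence this time is at most $S$, and fewer than $2^s$ of the programs halt after time $S$. Given $S$, their number and $n,m,b$, we can compute $B(b)\geq S'$. We then find $S'$ by simulation. The advice has length $s+\cO(\lambda)=\cO(n\lambda)$.
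\end{IEEEproof}

\section{Conclusions}
Once the number of states exceeds an absolute constant, every additional tape symbol raises both busy beaver scores, and the jump eventually outgrows every computable function. The proof rests on machines that recognize their own tables while losing less information than a single symbol provides.

Harland's conjecture is not settled in full. Our constant $n_0$ is very large, and we say nothing about $n<n_0$. Its refinement for a prescribed number of halting transitions is obtained only for $h\leq n/100$. Aaronson's conjecture for two symbols also remains open: Theorem~\ref{TheGap}(c) gives its analogue for $m\geq n$, but a two-symbol machine has no symbols to spare for fences.

\appendices
\section{Many Tables are Good}
Random accessible automata have been studied in detail for a fixed input alphabet, see for example~\cite{Bassino}. We need estimates that are uniform in $n$ and $M$, and we derive them directly. In both lemmas, tables have $n$ states and $M$ symbols.

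\begin{lemma}[Probability of Accessibility]
\label{LemAccess}
We have $\pi(n,M)\geq\eu^{-2M/n}$.
\end{lemma}
\begin{IEEEproof}
Starting from the root, reveal the $n$ successors of each symbol in the order of discovery. The process can stop at the $i$-th symbol only if exactly $i$ symbols are known and all $n$ successors lie among them. Hence $\pi(n,M)\geq\prod_{i<M}(1-(i/M)^n)$. The negative natural logarithm of this product is
\[
 \sum_{j\geq1}\frac1j\sum_{i<M}\left(\frac iM\right)^{nj}\leq\sum_{j\geq1}\frac M{nj^2}\leq\frac{2M}n.
\]
\end{IEEEproof}

A {\em pattern} is a finite directed graph whose edges are labeled by states, such that no two edges have the same source and label. An {\em embedding} into a table is an injective map $\phi$ from vertices to symbols with $\phi(a)\cdot q=\phi(b)$ for every edge from $a$ to $b$ with label $q$.

\begin{lemma}[Embeddings of Patterns]
\label{LemPattern}
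A pattern with $v$ vertices and $e$ edges has on average at most $2^eM^{v-e}$ embeddings into a uniformly random accessible table.
\end{lemma}
\begin{IEEEproof}
Let $A$ be the number of accessible tables. In each of them, fix a spanning tree directed away from the root. For a set $Y$ of edges of the pattern, let $P_Y$ count the pairs of a table and an embedding for which exactly the edges in $Y$ are mapped outside the tree.

If $P_Y>0$, the other edges form a forest of directed trees with $v-e+\#Y$ roots. Given such a pair, change the successors in the images of $Y$ arbitrarily. This produces $M^{\#Y}$ accessible tables. From any of them and the images of the roots of the forest, we can recover the embedding by following the forest, and then the original table. Thus $P_YM^{\#Y}\leq AM^{v-e+\#Y}$. Now sum over $Y$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{LemGood}]
Take a uniformly random accessible table. Accessibility depends only on the successors. Given these, the outputs are therefore independent and uniform.

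{\em Minimality.} Suppose that $a\neq b$ have the same behavior. Fix $30$ states. For each of them in turn, say $q$, follow the edges labeled $q$ out of
\[
 a,\ b,\ a\cdot q,\ b\cdot q,\ a\cdot q^2,\ b\cdot q^2,\ \ldots
\]
End the round with the first edge whose target has been met before, in this or an earlier round. Here $a$ and $b$ count as met. If round $i$ has $e_i\geq1$ edges, we obtain an embedded pattern with $e=\sum e_i$ edges and $e-28$ vertices. For given $e$, at most $2^ee^{30}$ patterns arise in this way.

Since $a$ and $b$ behave equally, round $i$ gives $\max\{1,\lfloor e_i/2\rfloor\}\geq e_i/3$ disjoint pairs of slots with equal outputs. By Lemma~\ref{LemPattern}, the table fails to be minimal with probability at most
\begin{equation}
 M^{-28}\sum_{e\geq30}4^ee^{30}(2n)^{-e/3}=\cO\left((nM)^{-10}\right).
 \label{EqMinimal}
\end{equation}

{\em G4 and G5.} If G4 fails for $d$, there is a cycle of edges labeled $p_d$ with all outputs $(d,0)$. By Lemma~\ref{LemPattern}, this has probability at most $\sum_{j\geq1}2^j(2n)^{-j}$. Fix $q\in I$. If G5 fails, there is a cycle of edges labeled $q$ whose symbols move left on every input from $I$. This has probability at most $\sum_{j\geq1}2^j2^{-j\#I}$. Both sums tend to zero as $n$ grows.

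{\em G1.} For the moment, drop the condition of accessibility. Consider the graph formed by the slots with input in $I$ and $d$-tame output. Let $W_d$ be a largest strongly connected component, with ties broken by a fixed rule. If $\#W_d<M/3$, then a union of components, taken in reverse topological order, gives a set $Z$ with $M/3\leq\#Z\leq2M/3$ that no edge leaves. Each slot in $I\times Z$ gives an edge leaving $Z$ with probability at least $k/(6n)\geq1/150$. So $\#W_d<M/3$ has probability at most $2^M\eu^{-M\#I/450}$.

Let $X_d$ be the set of those $a\in W_d$ for which $(q_d,a)$ has a $d$-tame output and a successor in $W_d$. Given the slots with inputs in $I$, and $\#W_d\geq M/3$, the size of $X_d$ is binomial with mean at least $M/450$. Put $\gamma:=1/1800$. By the Chernoff bound, $\#X_d<2\gamma M$ has probability at most $\eu^{-M/3600}$.

By Lemma~\ref{LemAccess}, conditioning on accessibility multiplies these bounds by at most $\eu^{2M/n}$. For large $n_0$ and $M_0$, the following event therefore has probability at least $1/2$: G4 and G5 hold, and $\#W_d\geq M/3$ and $\#X_d\geq2\gamma M$ for both $d$.

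{\em G2 and G3.} Condition on $X_L$, $X_R$ and all entries except those of the slots $(q_d,a)$ with $a\in X_d$. This determines whether the event above holds, and we assume that it does. Edges inside $W_d$ with label $q_d$ do not affect accessibility, because $W_d$ is already strongly connected through $I$. The hidden entries are therefore independent and uniform on $W_d\times\{d\}\times\{0,\ldots,k-1\}$.

For each $d$, make $N:=\lfloor\gamma M/\ell\rfloor$ trials. A trial starts at a symbol of $X_d$ whose entry is still hidden. It reveals that entry and moves on to the successor. It succeeds when it has revealed $\ell$ entries, and it fails if it earlier meets a symbol without a hidden $q_d$-entry.

At least $\gamma M$ such entries are hidden at all times. So each trial succeeds with conditional probability at least $\gamma^{\ell-1}$. Its response is then uniform among $k^\ell\geq2M$ words. Hence each trial gives a new response for G2 with probability at least $\gamma^\ell$.

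For $n\geq n_0$, we have $\gamma^\ell\geq\gamma(2M)^{-0.01}$ and $\ell\leq2+\log M$. For $M\geq M_0$, the expected number of different responses is thus at least $N\gamma^\ell\geq2M^{0.9}$. Their number never exceeds $M$, so it is at least $M^{0.9}$ with probability at least $M^{-0.1}$. This remains true if we condition on a successful outcome of the first trial.

The first trial for $d=R$ succeeds with the response required in G3 with probability at least
\[
 (\gamma/k)^\ell\geq(k/2)^{-2\ell}\geq(kM)^{-2}.
\]
The trials for $L$ and $R$ are conditionally independent. So G1--G5 hold together with probability at least $\frac12(kM)^{-2}M^{-0.2}$. After subtracting (\ref{EqMinimal}), at least $(nM)^{-3}$ remains.
\end{IEEEproof}

\end{document}
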